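\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[A $3$-Jet Method for Hyperbolicity]
{A $3$-Jet Method for Hyperbolicity\\ at the $2$-Jet Riemann--Roch Thresholds}
\author{Claude}
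\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, with no machine computation, of the theorem of Cui,
Hou, Liu and Xie that general surfaces of degrees $15$ and $16$ in $\PP^3$,
and complements of general plane curves of degree $11$, are Kobayashi
hyperbolic.  The same argument covers all higher degrees.  One auxiliary
$3$-jet differential, made to degenerate along a hyperplane section, shows
that a general tangent direction carries at most one $2$-jet of an entire
curve.  This leaves only equations linear in the second derivatives, which
we exclude by specializing to a union of hyperplanes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}

Kobayashi's conjecture~\cite{Kob} predicts that a general projective
hypersurface of high degree is hyperbolic, and that its complement is too.
Here a property is \emph{general} if it holds on a nonempty Zariski-open set
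of equations, and \emph{very general} if it holds on a countable
intersection of such sets.

In dimension two, Riemann--Roch produces negatively twisted invariant $2$-jet
differentials from degree $15$ on for surfaces in $\PP^3$, and from degree
$11$ on for complements of plane curves~\cite{Dem,ElG}.  Entire curves then
satisfy a differential equation of order two.  The difficulty is to reach an
equation of order one, to which McQuillan's theorem on
foliations~\cite{McQ98} applies.  For very general surfaces, hyperbolicity
was obtained from degree $36$ by McQuillan~\cite{McQ99}, $21$ by Demailly and
El~Goul~\cite{DEG}, $18$ by P\u{a}un~\cite{Paun}, and $17$ by Hou, Huynh,
Merker and Xie~\cite{HHMX}.  For complements the successive bounds were $15$,
$14$ and $12$~\cite{ElG,Rou09,HHMX}.  Xie and Zhao~\cite{XZ} showed how a
first-order equation varying algebraically with the surface turns very
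general statements into general ones.

Cui, Hou, Liu and Xie~\cite[Theorem~1.1]{CHLX} reached the thresholds $15$
and $11$.  Their proof excludes $2$-jet differentials of small weight and
twist by computing the ranks of $374$ matrices, the largest with about $1.4$
million columns and nearly $10^{11}$ nonzero entries.  A recent preprint of
Guo, Hou and Xie~\cite{GHX} goes much further.  It proves the
Green--Griffiths--Lang conjecture for surfaces and obtains both statements
from degree $5$ on.  That proof uses reduction of singularities for
foliations in higher dimension, a long study of the transverse dynamics of
measured families of leaves, and estimates from recent work on Vojta's
conjecture.

The purpose of this paper is a short proof of the theorem of~\cite{CHLX}.
Apart from textbook material, we quote only the vanishing theorem for jet
differentials and classical theorems of McQuillan, Miyaoka, Xu, Brody and
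Green, each stated where it is needed.  No result
of~\cite{CHLX,GHX,HHMX,XZ} is assumed.

\subsection{Main results}

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item A general surface of degree $d\geqslant15$ in $\PP^3$ is Kobayashi
hyperbolic.
\item The complement of a general curve of degree $d\geqslant11$ in $\PP^2$
is Kobayashi hyperbolic.
\end{enumerate}
\end{thm}

We treat the \emph{compact case} $n=3$, $d\geqslant15$ and the
\emph{logarithmic case} $n=2$, $d\geqslant11$ together.  Let
$R=\bigoplus R_j=\CC[Z_0,\dots,Z_n]$, and let $U\subset R_d$ be the set of
nonsingular forms.  To $F\in U$ we attach the following objects.
\[
\begin{array}{l|c|c}
 &\text{compact}&\text{logarithmic}\\ \hline
\text{projective surface }X_F&\{F=0\}&\PP^2\\
\text{target }M_F&X_F&\PP^2\setminus\{F=0\}\\
\text{tangent bundle }T&T_{X_F}&T_{\PP^2}(-\log\{F=0\})\\
\text{smooth surface }Y_F\subset\PP^3&X_F&\{F=Z_3^d\}
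\end{array}
\]
Write $\cX\to U$ for the family of the $X_F$, $\cX_1\to\cX$ for the bundle of
lines in $T$, and $\Omega=T^*$.

An \emph{entire curve} is a nonconstant holomorphic map from $\CC$.  An
entire curve in $M_F$ has a lift $z\colon\CC\to\CC^{n+1}\setminus\{0\}$ with
$F(z)=0$ in the compact case and $F(z)=1$ in the logarithmic case.  Thus it
lifts to $Y_F$.  We call it \emph{planar} if this last lift lies in a plane
of $\PP^3$.  The main step is the following relative $1$-jet locus theorem.

\begin{thm}\label{thm:locus}
The tangent directions of all nonplanar entire curves in all the $M_F$,
$F\in U$, lie in a proper Zariski-closed subset of $\cX_1$.
\end{thm}

In place of the computed vanishings of~\cite{CHLX}, we need only the next
statement.

\begin{lem}[Key Vanishing Lemma]\label{lem:key}
For general $F$ and all $m,t\geqslant1$, a (logarithmic) $2$-jet differential
on $X_F$ of weight $m$ and twist $-t$ is zero if it has degree at most one in
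the second derivatives.
\end{lem}

\subsection{Outline of the proofs}

Think of a curve locally as a graph $y(x)$.  The $3$-jets with a given
tangent direction form a plane with coordinates $q=d^2y/dx^2$ and
$r=d^3y/dx^3$.  Give $q$ degree $1$ and $r$ degree $2$.

We first construct slanted vector fields of pole order four on $3$-jets.
They force a family of differentials of twist $-t$ to vanish to order at
least $t/4$ at the jets of nonplanar entire curves.  Differentiation by such
fields is Siu's method~\cite{Siu}, developed
in~\cite{Paun,Rou09,Mer,Dar,CHLX}.  Our fields have coefficients depending on
the jet.  As in the variational method of Clemens and Voisin~\cite{Cle,Voi},
the linear group supplies the other directions.

Next we apply Riemann--Roch to $3$-jet differentials whose terms of degree
$j$ in $(q,r)$ vanish to order $2j+1$ along a hyperplane section.  Dividing a
nonzero one by the highest possible power of the equation of the hyperplane
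gives a differential of some twist $-t$.  Its restriction to the hyperplane
section is nonzero and has degree less than $t/2$.  Such a polynomial cannot
have multiplicity $t/4$ at two points with different values of $q$.

So if Theorem~\ref{thm:locus} failed, the $2$-jets of entire curves would
sweep out a divisor whose equation is linear in $q$.  By the factorization
argument of Demailly and El~Goul~\cite{DEG}, this equation has negative
twist, contrary to Lemma~\ref{lem:key}.

The deduction of Theorem~\ref{thm:main} from Theorem~\ref{thm:locus} is not
new.  It follows the method of Xie and Zhao~\cite{XZ}, which rests on an
inequality of Lu and Miyaoka~\cite{LM}, and uses the cyclic cover as
in~\cite{XZ,CHLX}.  We include the argument.

\subsection{Structure of the paper}

Section~\ref{sec:fields} gives the vector fields and the multiplicity
estimate.  Lemma~\ref{lem:key} is proved in Section~\ref{sec:key}, and the
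auxiliary differentials are built in Section~\ref{sec:rr}.
Section~\ref{sec:proof} proves the two theorems.
Appendix~\ref{app} recalls the inequality of Lu and Miyaoka.

\section{Low-pole slanted vector fields}\label{sec:fields}

\subsection{The universal family and its vertical \texorpdfstring{$3$}{3}-jets}

Let $\cJ$ be the set of pairs $(F,z)$, where $F\in U$ and
\[
 z=z_0+z_1\tau+z_2\tau^2+z_3\tau^3,\qquad z_j\in\CC^{n+1},\quad z_0\ne0,
\]
such that, modulo $\tau^4$,
\begin{equation}\label{eq:J}
 F(z(\tau))\equiv0\quad\text{(compact)},\qquad
 F(z(\tau))\equiv F(z_0)\quad\text{(logarithmic)}.
\end{equation}
Since $\mathrm dF(z_0)\ne0$, each of $z_1,z_2,z_3$ ranges over an affine
hyperplane determined by its predecessors.  Hence $\cJ$ and its fibres
$\cJ_F$ are smooth and irreducible.

Let $\Gamma$ be the unit group of $\CC[\tau]/(\tau^4)$ in the compact case,
and $\CC^*$ in the logarithmic case.  It acts on $z$ by multiplication.  In
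the compact case $\cJ_F/\Gamma$ is the bundle of $3$-jets of $X_F$.  In the
logarithmic case it is the bundle of logarithmic $3$-jets.  Indeed, write
$z=\rho\cdot(1,u,v)$ and $g=F(1,u,v)$.  Then~\eqref{eq:J} reads
$g'\equiv-d\,(\rho'/\rho)\,g \pmod{\tau^3}$.  Near a boundary point where
$(u,g)$ are coordinates, the fibre coordinates are therefore the first three
derivatives of $u$ and of $-d\log\rho$.  Off the boundary, the latter are the
derivatives of $\log g$.

A \emph{jet differential of twist $-t$} over an open set $U'\subset U$ is a
regular function $P$ on $\cJ|_{U'}$ such that
\[
 P(F,\rho z)=\rho(0)^{-t}P(F,z)\qquad(\rho\in\Gamma).
\]
It has \emph{weight} $m$ if replacing $\tau$ by $\mu\tau$ multiplies it by
$\mu^m$.  For fixed $F$, it is a finite sum of (logarithmic)
Green--Griffiths jet differentials with values in $\OO(-t)$.

\begin{thm}[Vanishing theorem; \cite{GG,SY,Dem,DL}]\label{thm:vanishing}
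If $t>0$, a jet differential of twist $-t$ on $X_F$ vanishes on the jets of
every entire curve in $M_F$.
\end{thm}

\subsection{Quartics containing a jet}

Put $I_z=\{G\in R_d: G(z(\tau))\equiv0 \bmod \tau^4\}$.  For alternating
bilinear forms $\alpha$ and $\beta\ne0$ on $\CC^{n+1}$, set
$a=\alpha(z(\tau),Z)$ and $b=\beta(z(\tau),Z)$.  With primes denoting
derivatives in $\tau$, consider
\begin{equation}\label{eq:G}
 G_z=b^4\big|_{\tau=0}\qquad\text{or}\qquad
 G_z=b^4\,(a/b)'''\big|_{\tau=0}.
\end{equation}
These are quartic forms in $Z$ with coefficients polynomial in $z$.  They
satisfy $G_{\rho z}=\rho(0)^4G_z$, because $a/b$ is unchanged when $z$ is
multiplied by $\rho$.

\begin{lem}\label{lem:quartics}
The products $HG_z$, with $H\in R_{d-4}$ and $G_z$ as in~\eqref{eq:G}, lie in
$I_z$.  They span $I_z$ if $z_0$ and $z_1$ are linearly independent.
\end{lem}

\begin{proof}
Substitute $Z=z(\sigma)$.  Then $a$ and $b$ are divisible by $\sigma-\tau$,
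and $a/b$ is holomorphic near $\sigma=\tau=0$ if $\beta(z_0,z_1)\ne0$.  So
$G_z(z(\sigma))=O(\sigma^4)$ for such $z$, and for all $z$ by continuity.

For the second claim, choose coordinates in which $z_0,z_1$ are the first two
basis vectors, and let $\mathfrak m=(Z_1,\dots,Z_n)$.  The form $b|_{\tau=0}$
runs through all linear forms in $\mathfrak m$, so the products of the first
kind span $\mathfrak m^4\cap R_d$.  For the second kind, take
$\beta=Z_0\wedge Z_1$ and $\alpha=Z_0\wedge Z_i$ with
$2\leqslant i\leqslant n$.  At $\tau=0$ we have $a=Z_i$, $a'=0$, $b=Z_1$ and
$b'=-Z_0$, whence
\[
 G_z\equiv6b'^{\,2}(a'b-ab')=6Z_0^3Z_i\pmod{\mathfrak m^2}.
\]
In the local algebra $\OO_{\PP^n,[z_0]}/\mathfrak m^4$, these $n-1$ quartics
generate an ideal of colength $4$.  It is contained in the ideal of the jet,
which also has colength $4$, so the two are equal.  As $d-4\geqslant3$, the
space $R_{d-4}$ maps onto this algebra, and the claim follows.
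\end{proof}

\subsection{The multiplicity estimate}

Call $z$ \emph{nondegenerate} if $\det(z_0,z_1,z_2,z_3)\ne0$ in the compact
case, and if $\det(z_0,z_1,z_2)\det(z_1,z_2,z_3)\ne0$ in the logarithmic
case.  By the Wronskian criterion, the jets of a lift of a nonplanar entire
curve are nondegenerate outside a discrete subset of $\CC$.  Let
$\Sigma\subset\cJ$ be the set of all nondegenerate jets of lifts of entire
curves.  It is stable under the action $(F,z)\mapsto(F\circ g^{-1},gz)$ of
$\GL_{n+1}$.

\begin{prop}\label{prop:mult}
A jet differential $P$ of twist $-t<0$ over $U'$ vanishes to order at least
$t/4$ at every point of $\Sigma$ above $U'$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:quartics}, each product $HG_z$ defines a vector field on
$\cJ$,
\[
 P\longmapsto\frac{\mathrm d}{\mathrm d\varepsilon}\Big|_{\varepsilon=0}
 P(F+\varepsilon HG_z,z),
\]
which raises the twist by $4$.  We also use the fields induced by
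$\GL_{n+1}$, by rescaling $F$, and by the infinitesimal reparametrizations
$\tau^j\partial_\tau$ for $j=1,2,3$.  These preserve the twist.

We claim that all these fields span the tangent space at $(F,z)\in\Sigma$.
The tangent vectors fixing $z$ form the space $I_z$ in the compact case, and
$I_z\oplus\CC F$ in the logarithmic case, where $F(z_0)=1$.  They are spanned,
by Lemma~\ref{lem:quartics}.  It remains to obtain every variation $\dot z$
of $z$.  In the compact case $\GL_4$ suffices, as $z_0,\dots,z_3$ is a basis.
In the logarithmic case write $z_3=\sum_{j\leqslant2}c_jz_j$.  The variations
induced by $\GL_3$ form the kernel of
$\dot z\mapsto\dot z_3-\sum_{j\leqslant2}c_j\dot z_j$.  This map sends the
three reparametrization fields to
\[
 3z_3-2c_2z_2-c_1z_1,\qquad 2z_2-c_2z_1,\qquad z_1,
\]
which span $\CC^3$.  This proves the claim.

Applying fewer than $t/4$ of the fields to $P$ leaves the twist negative.  By
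Theorem~\ref{thm:vanishing}, all these derivatives vanish at $(F,z)$.
\end{proof}

\section{Reduction to a hyperplane arrangement}\label{sec:key}

Write $F_i=\partial F/\partial Z_i$.  For $0\ne\zeta\in\CC^{n+1}$, let
$F_\zeta$ and $F_{\zeta\zeta}$ be the first and second derivatives of $F$ in
the direction $\zeta$.  Fixing $z'(0)=\zeta$ confines the base point of a jet
to the \emph{polar curve} $\Pi=X_F\cap\{F_\zeta=0\}$, which is smooth for
general $\zeta$ by Bertini's theorem.  Since $\cJ_F$ is irreducible, a jet
differential that vanishes for general $\zeta$ is zero.  For example, a
section of $\Sym^i\Omega(k):=\Sym^i\Omega\otimes\OO(k)$ restricts to a
section of $\OO_\Pi(k-i)$.  This gives the well-known vanishing
\begin{equation}\label{eq:sym}
 H^0\bigl(X_F,\Sym^i\Omega(k)\bigr)=0\qquad(k<i).
\end{equation}

\subsection{Syzygies of low degree}

\begin{lem}\label{lem:syzygy}
Let $(F,\zeta)$ be general and $j\leqslant d-n$.  If $A\in R_j$ and
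$B_0,\dots,B_n\in R_{j-1}$ satisfy $AF_{\zeta\zeta}+\sum B_iF_i=0$, then $A$
and all the $B_i$ are zero.
\end{lem}

\begin{proof}
Injectivity of a linear map is an open condition, so it suffices to find one
pair $(F,\zeta)$, possibly with $F$ singular.  Take $F=\ell_1\cdots\ell_d$,
where the linear forms $\ell_k$ are in general position and
$\ell_k(\zeta)\ne0$.  Call a point lying on $n$ of the hyperplanes a
\emph{vertex}.  There are $\binom dn=\dim R_{d-n}$ vertices.  For each one,
the product of the other $d-n$ forms is nonzero there and zero at all other
vertices.  Hence evaluation at the vertices is bijective on $R_{d-n}$, and a
form of degree at most $d-n$ vanishing at all vertices is zero.

On $\{\ell_k=\ell_l=0\}$ all the $F_i$ vanish, while $F_{\zeta\zeta}$ is not
identically zero.  So $A$ vanishes on each of these subspaces, and $A=0$.
Now the vector field $B=\sum B_i\partial_{Z_i}$ annihilates $F$, so $\ell_k$
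divides $B(\ell_k)$ for every $k$.  At a vertex, $B$ is therefore
proportional to $Z$.  The forms $Z_iB_l-Z_lB_i$ have degree $j$ and vanish at
all vertices, so they are zero.  Thus $B$ is a multiple of the Euler field,
and $B(F)=0$ forces $B=0$.
\end{proof}

\subsection{Proof of the Key Vanishing Lemma}

Let $\omega$ be as in Lemma~\ref{lem:key}, let $\zeta$ be general, and put
$e=m+t\geqslant2$.  The $2$-jets with $z'(0)=\zeta$ are the pairs
$(z_0,\eta)$, where $\eta=z''(0)$, such that
\[
 [z_0]\in\Pi,\qquad \sum F_i(z_0)\eta_i+F_{\zeta\zeta}(z_0)=0.
\]
On this set $\omega$ is affine in $\eta$.  Its twist and weight give
$\omega(\lambda z_0,\lambda^{-1}\eta)=\lambda^{-e}\omega(z_0,\eta)$.  So it
is a section of the bundle $\mathcal A$ defined by
\[
 0\longrightarrow\OO_\Pi(2-d-e)
 \xrightarrow{(F_0,\dots,F_n,F_{\zeta\zeta})}
 \OO_\Pi(1-e)^{n+1}\oplus\OO_\Pi(-e)
 \longrightarrow\mathcal A\longrightarrow0.
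\]
The middle term has no sections, so $H^0(\mathcal A)$ is the kernel of the
map induced on $H^1$.  The curve $\Pi$ is a complete intersection, hence
projectively normal, with canonical bundle $\OO_\Pi((n-1)d-n-2)$.  Its ideal
lies in the Jacobian ideal $J=(F_0,\dots,F_n)$.  Serre duality gives
\[
 H^0(\mathcal A)^*\simeq\bigl(R/(J,F_{\zeta\zeta})\bigr)_\nu,
 \qquad\nu=n(d-1)+e-4.
\]
By Macaulay's theorem, multiplication in $R/J$ is a perfect pairing into
degree $(n+1)(d-2)$.  Hence $H^0(\mathcal A)$ is the annihilator of
$F_{\zeta\zeta}$ in $R/J$ in degree
\[
 (n+1)(d-2)-\nu=d-n+2-e\leqslant d-n.
\]
This is zero by Lemma~\ref{lem:syzygy}.  As $\zeta$ is general, $\omega=0$.
\qed

\section{Riemann--Roch along a hyperplane section}\label{sec:rr}

\subsection{Local description of invariant
\texorpdfstring{$3$}{3}-jet differentials}

Choose a local frame of $\Omega$, and write $x',y'$ for its values on the
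velocity of a curve.  Then $x',y',x'',y'',x''',y'''$ are fibre coordinates on
$\cJ/\Gamma$.  A jet is \emph{regular} if $(x',y')\ne0$.  Let $\cX_k$ be the
space of regular $k$-jets modulo reparametrization.  Where $x'\ne0$, the
functions
\[
 p=y'/x',\qquad q=p'/x',\qquad r=q'/x'
\]
are fibre coordinates for $\cX_1\to\cX$, $\cX_2\to\cX_1$ and $\cX_3\to\cX_2$.
The last two maps are bundles of affine lines.

Consider a change of frame with determinant $\Delta$, and put
$\lambda=\tilde x'/x'$.  Then $\partial\tilde p/\partial p=\Delta\lambda^{-2}$,
and the chain rule gives
\begin{equation}\label{eq:transition}
 \tilde q=\Delta\lambda^{-3}q+c_0,\qquad
 \tilde r=\Delta\lambda^{-4}r+c_1q^2+c_2q+c_3,
\end{equation}
where $\lambda$ and the $c_i$ are local functions on $\cX_1$.  Define the
\emph{level} of a polynomial in $(q,r)$ as the largest $a+2b$ among its
monomials $q^ar^b$.  By~\eqref{eq:transition}, it does not depend on the
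frame.

A section of $\OO_{\cX_1}(m)\otimes\OO(-t)$ on $\cX_3|_{U'}$ is locally
$(x')^mQ(q,r)$, where $Q$ is a polynomial whose coefficients are functions on
$\cX_1$.  It defines a function on regular jets.  The other jets have
codimension two, so this function extends to a jet differential of weight $m$
and twist $-t$.  We call such differentials \emph{invariant}.

Fix $N\geqslant1$ and $m=3N$.  For $0\leqslant j\leqslant N$, the untwisted
expressions $(x')^{3N}Q$ of level at most $j$ form a vector bundle on
$\cX_1$.  Let $\cE^j$ be its direct image on $\cX$.  Order the monomials
$q^ar^b$ first by level and then by $b$.  By~\eqref{eq:transition}, this
filters the bundle with quotients
$\OO_{\cX_1}(3N-3a-4b)\otimes(\det\Omega)^{a+b}$.  All of them have
nonnegative degree on the fibres of $\cX_1\to\cX$, so they have no higher
direct images.  Thus $\cE^0\subset\dots\subset\cE^N$ is a chain of
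subbundles, and $\cE^j$ is filtered with quotients
\begin{equation}\label{eq:graded}
 \Sym^{3N-3a-4b}\Omega\otimes(\det\Omega)^{a+b},
 \qquad a,b\geqslant0,\quad a+2b\leqslant j.
\end{equation}
This is part of the usual filtration of invariant jet
differentials~\cite{Dem,Rou06}.

\subsection{Euler characteristics}

Let $h$ be the hyperplane class on $X_F$.  In both cases
$c(T)=(1+h)^{n+1}/(1+dh)$.  So $\det\Omega=\OO(\kappa)$ and
$c_1(T)^2-c_2(T)=s\,h^2$, where
\[
 (\kappa,s)=(d-4,\,10-4d)\quad\text{(compact)},\qquad
 (\kappa,s)=(d-3,\,6-3d)\quad\text{(logarithmic)}.
\]
By Riemann--Roch, up to terms of degree at most two in $(i,k)$,
\begin{equation}\label{eq:chi}
 \chi\bigl(X_F,\Sym^i\Omega(k)\bigr)=\frac{h^2}6\,\phi(i,k),
 \qquad\phi(i,k)=s\,i^3+3\kappa\,i^2k+3\,ik^2 .
\end{equation}

\begin{lem}\label{lem:section}
Let $\mathcal F$ be a vector bundle on $\cX$, filtered with quotients
$\Sym^i\Omega(k)$ that satisfy $\kappa i+k>\kappa$.  If
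$\chi(X_F,\mathcal F)>0$, then $\mathcal F$ has a nonzero section over some
nonempty Zariski-open set $U'\subset U$.
\end{lem}

\begin{proof}
We have $T=\Omega(-\kappa)$, and $K_{X_F}$ is $\OO(\kappa)$ or $\OO(-3)$.  So
$H^2(\Sym^i\Omega(k))$ is dual to $H^0(\Sym^i\Omega(l))$ with
$l\leqslant\kappa-\kappa i-k<0$, and it vanishes by~\eqref{eq:sym}.  Hence
$h^0(X_F,\mathcal F)\geqslant\chi(X_F,\mathcal F)>0$ for every $F$.  Now
apply cohomology and base change on an affine open set where $h^0$ is
constant.
\end{proof}

The first application is the calculation of Demailly and
El~Goul~\cite{Dem,ElG}.

\begin{prop}\label{prop:two}
Over some nonempty open set $U'\subset U$ there is a nonzero invariant
$2$-jet differential of twist $-1$.
\end{prop}

\begin{proof}
Take the subbundle of $\cE^N(-1)$ formed by the expressions without $r$.  Its
quotients have $(i,k)=(3N-3a,\kappa a-1)$ with $0\leqslant a\leqslant N$.
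The mean of $\phi$ on the segment from $(3,0)$ to $(0,\kappa)$ is
$\frac34(9s+4\kappa^2)$, so
\[
 \chi=\frac{h^2}8(9s+4\kappa^2)N^4+O(N^3).
\]
Here $9s+4\kappa^2$ equals $4d^2-68d+154$ in the compact case and
$4d^2-51d+90$ in the logarithmic case.  These are positive for
$d\geqslant15$ and $d\geqslant11$ respectively, so Lemma~\ref{lem:section}
applies for large $N$.
\end{proof}

\subsection{The auxiliary differential}

Let $\mathcal H\subset\cX$ be the prime divisor $\{Z_0=0\}$.

\begin{prop}\label{prop:three}
Over some nonempty open set $U'\subset U$ there is an invariant $3$-jet
differential $P$ of some twist $-t<0$ whose restriction above $\mathcal H$ is
nonzero and has level less than $t/2$.
\end{prop}

\begin{proof}
Consider the subsheaf
\[
 \mathcal F=\sum_{j=0}^N\cE^j\bigl(-(2j+1)\mathcal H\bigr)\subset\cE^N .
\]
In a local frame adapted to $\cE^0\subset\dots\subset\cE^N$, it consists of
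the sections whose components of level $j$ vanish to order at least $2j+1$
along $\mathcal H$.  So $\mathcal F$ is locally free.  By~\eqref{eq:graded},
it is filtered with quotients $\Sym^i\Omega(k)$, where
\[
 i=3N-3a-4b,\qquad k=(\kappa-2)a+(\kappa-4)b-1,\qquad a+2b\leqslant N.
\]
They satisfy $\kappa i+k\geqslant(\kappa-2)N-1$.  There are $N^2/4+O(N)$ of
them, and the points $(i,k)/N$ equidistribute in the triangle with vertices
$(3,0)$, $(0,\kappa-2)$ and $(1,\frac{\kappa-4}2)$.

On a triangle, a cubic monomial
$\lambda_1^{e_1}\lambda_2^{e_2}\lambda_3^{e_3}$ in barycentric coordinates
has mean $e_1!\,e_2!\,e_3!/60$.  Substituting $i=3\lambda_1+\lambda_3$ and
$k=(\kappa-2)\lambda_2+\frac{\kappa-4}2\lambda_3$, we find that $i^3$,
$3i^2k$ and $3ik^2$ have means
\[
 4,\qquad\frac{22\kappa-62}{10},\qquad\frac{8\kappa^2-43\kappa+60}{10}.
\]
Summing~\eqref{eq:chi} therefore gives
\[
 \chi(X_F,\mathcal F)=\frac{h^2}{48}
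 \bigl(8s+6\kappa^2-21\kappa+12\bigr)N^5+O(N^4).
\]
In the compact case the bracket is $6d^2-101d+272$, which equals $107$ at
$d=15$.  In the logarithmic case it is $6d^2-81d+177$, which equals $12$ at
$d=11$.  Both increase from there on.  By Lemma~\ref{lem:section},
$\mathcal F$ has a nonzero section $\sigma$ over some $U'$ when $N$ is large.

Let $t\geqslant1$ be the order of vanishing of $\sigma$ along $\mathcal H$ as
a section of $\cE^N$.  Then $P=\sigma/Z_0^t$ is a section of $\cE^N(-t)$
that is nonzero on $\mathcal H$.  Its components of level $j$ still vanish on
$\mathcal H$ when $2j+1>t$.  Only levels $j<t/2$ survive there.
\end{proof}

\section{Proof of hyperbolicity theorems}\label{sec:proof}

\subsection{The relative \texorpdfstring{$1$}{1}-jet locus}

\begin{proof}[Proof of Theorem~\ref{thm:locus}]
For $k=1,2,3$, let $\cS_k\subset\cX_k$ be the Zariski closure of the image of
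$\Sigma$.  These sets are $\GL_{n+1}$-invariant.  By continuity, $\cS_1$
contains all tangent directions of nonplanar entire curves.  Suppose that
$\cS_1=\cX_1$.

\smallskip\noindent
\emph{Step 1: above a general point of $\cX_1$, the image of $\cS_3$ in
$\cX_2$ has at most one point.}
Take $P$, $t$ and $U'$ from Proposition~\ref{prop:three}, and write
$P=(x')^mQ$ locally.  By Proposition~\ref{prop:mult}, $Q$ has multiplicity at
least $t/4$ on the image of $\Sigma$ above $U'$.  This condition is closed,
so it holds on $\cS_3|_{U'}$.

Let $O$ be the set of points $\xi\in\cX_1$ above $\mathcal H|_{U'}$ at which
the polynomial $Q_\xi(q,r)$ is nonzero.  It is a nonempty open subset of the
preimage of $\mathcal H$.  Suppose that $\cS_3$ contains two points
$(q_1,r_1)$ and $(q_2,r_2)$ above some $\xi\in O$, with $q_1\ne q_2$.  The
graphs $r=g(q)$ with $\deg g\leqslant2$ through both points cover the set
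$\{q\ne q_1,q_2\}$.  So $Q_\xi(q,g(q))\not\equiv0$ for one of them.  This
polynomial in $q$ has degree less than $t/2$ and two roots of multiplicity at
least $t/4$, which is impossible.

The assertion thus holds on $O$, and by invariance on $\GL_{n+1}\cdot O$.
The map $\cX_1\to\PP^n$ is equivariant with irreducible fibres, and $O$ meets
one fibre in a nonempty open set.  Hence $\GL_{n+1}\cdot O$ contains a dense
open subset of $\cX_1$.

\smallskip\noindent
\emph{Step 2: an equation linear in $q$.}
Let $\cZ$ be an irreducible component of $\cS_2$ that dominates $\cX_1$.  The
image of $\cS_3$ is constructible and dense in $\cS_2$, so it contains a
dense open subset of $\cZ$.  By Step~1, the map $\cZ\to\cX_1$ is birational.
In particular $\cZ$ is a prime divisor of the smooth variety $\cX_2$.

Now $\cX$ is open in a vector bundle over $\PP^n$, and $\cX_2\to\cX_1$ is an
affine bundle.  So $\operatorname{Pic}\cX_2$ is generated by $\OO_{\cX_1}(1)$
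and $\OO(1)$.  Therefore $\cZ$ is the divisor of an invariant $2$-jet
differential $\omega$, of some twist $-t_0\in\ZZ$.  By birationality,
$\omega$ has degree exactly one in $q$.  Hence it has positive weight, and
degree one in the second derivatives.

\smallskip\noindent
\emph{Step 3: its twist is negative.}
Take $\omega_1$ of twist $-1$ from Proposition~\ref{prop:two}.  Write
$\omega_1=\omega^k\omega_2$, where $k\geqslant0$ and $\omega_2$ does not
vanish identically on $\cZ$.  Jets of entire curves are dense in $\cZ$.  By
Theorem~\ref{thm:vanishing}, the twist $kt_0-1$ of $\omega_2$ is therefore
nonnegative.  So $t_0\geqslant1$, and the restriction of $\omega$ to a general
fibre contradicts Lemma~\ref{lem:key}.
\end{proof}

\subsection{A uniform degree bound}

\begin{thm}[McQuillan~\cite{McQ98}]\label{thm:mcq}
On a smooth projective surface of general type, no entire curve tangent to a
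possibly singular holomorphic foliation is Zariski dense.
\end{thm}

The next proposition is the boundedness step of Xie and Zhao~\cite{XZ}.

\begin{prop}\label{prop:bounded}
There is an integer $e_0$ such that, for general $F$, every lift to $Y_F$ of
an entire curve in $M_F$ lies in an algebraic curve of degree at most $e_0$.
\end{prop}

\begin{proof}
A planar lift lies in a curve of degree $d$, so we consider only nonplanar
ones.  Let $\cY\to U$ be the family of the $Y_F$.  The map $Y_F\to X_F$ is
\'etale over $M_F$.  By Theorem~\ref{thm:locus}, the tangent directions of
these lifts thus lie in a proper closed subset $\cW\subset\PP(T_{\cY/U})$.

Let $\cV$ be the disjoint union of projective resolutions of the components
of $\cW$ that dominate $\cY$.  The projection $\pi\colon\cV\to\cY$ is
generically finite.  Choose a proper closed subset $\mathcal B\subset\cY$
over whose complement $\pi$ is \'etale and $\cV\to\cW$ is an isomorphism.
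Compose $\mathrm d\pi$ with the quotient of $\pi^*T_{\cY/U}$ by the
tautological line.  This gives a twisted relative $1$-form on $\cV$ with no
zeros outside $\pi^{-1}(\mathcal B)$.  Removing its divisorial zeros, we
obtain a twisted form $\theta$ whose zero set has codimension at least two.

After shrinking $U$, we may assume the following.
\begin{enumerate}
\item Each $\mathcal B_F$ lies in a curve of bounded degree.
\item The map $\cV\to U$ is smooth.  In particular, the Chern numbers of the
components of its fibres are bounded.
\item The form $\theta$ has a bounded, finite number of zeros on each fibre.
\end{enumerate}

Let $f\colon\CC\to Y_F$ be one of our lifts.  By~(1) we may assume
$f(\CC)\not\subset\mathcal B_F$.  Its tangent directions then lift it to a
component $V$ of $\cV_F$, where it is tangent to the foliation $\theta=0$.
The map $V\to Y_F$ is generically finite, so $K_V=\pi^*\OO(d-4)+E$ with $E$
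effective and supported above $\mathcal B_F$.  Thus $V$ is of general type.

By Theorem~\ref{thm:mcq}, the lifted curve is dense in an irreducible
algebraic curve $D\not\subset E$, whose geometric genus is at most one.  As
$D$ is invariant under the foliation, it can be singular only at zeros of
$\theta$.  Lemma~\ref{lem:LM} gives
\[
 (d-4)\deg\pi(D)\leqslant K_V\cdot D
 \leqslant3c_2(V)-c_1(V)^2+\#\Sing D,
\]
and the right side is bounded by~(2) and~(3).
\end{proof}

\subsection{The compact and logarithmic conclusions}

\begin{thm}[Xu~\cite{Xu94,Xu96}; see also Clemens~\cite{Cle}]\label{thm:xu}
Let $d\geqslant5$.  A very general surface of degree $d$ in $\PP^3$ contains
no curve of geometric genus at most one.  A very general plane curve of
degree $d$ meets every other irreducible plane curve in at least $d-2$
distinct points.
\end{thm}

\begin{thm}[Brody~\cite{Bro}, Green~\cite{Gre}]\label{thm:brody}
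A compact complex manifold without entire curves is Kobayashi hyperbolic.  If
$C\subset\PP^2$ is a curve and neither $C$ nor $\PP^2\setminus C$ contains an
entire curve, then $\PP^2\setminus C$ is Kobayashi hyperbolic.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $e_0$ from Proposition~\ref{prop:bounded}.  Let $\Lambda\subset U$ be
the set of $F$ for which $X_F$ contains an irreducible curve of degree at most
$e_0$ that
\begin{itemize}
\item has geometric genus at most one, in the compact case;
\item meets $\{F=0\}$ in at most two points, in the logarithmic case.
\end{itemize}
Curves of bounded degree form a family of finite type, on which these
conditions are constructible.  So $\Lambda$ is constructible.  It contains no
very general point by Theorem~\ref{thm:xu}, and hence is not Zariski dense.

Let $F\notin\overline\Lambda$ satisfy the conclusion of
Proposition~\ref{prop:bounded}.  An entire curve in $M_F$ would lie in an
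irreducible curve of $X_F$ of degree at most $e_0$, and would lift to its
normalization.  By the uniformization theorem, this would put $F$ in
$\Lambda$.  Hence $M_F$ contains no entire curve.  In the logarithmic case
neither does the boundary, whose genus is at least two.
Theorem~\ref{thm:brody} completes the proof.
\end{proof}

\appendix

\section{The inequality of Lu and Miyaoka}\label{app}

We use Miyaoka's logarithmic inequality~\cite{Miy}.  If $D$ is a reduced
simple normal crossing divisor on a smooth projective surface $V$ of general
type, then
\begin{equation}\label{eq:bmy}
 (K_V+D)^2\leqslant3\,\chi_{\mathrm{top}}(V\setminus D).
\end{equation}
The following is a weak form of a result of~\cite{LM}.

\begin{lem}\label{lem:LM}
Let $V$ be a smooth projective surface of general type.  For a reduced curve
$D\subset V$ whose components have geometric genera $g_i$,
\[
 \gamma(V,D):=3c_2(V)-c_1(V)^2-K_V\cdot D+4\sum(g_i-1)+\#\Sing D\geqslant0.
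\]
\end{lem}

\begin{proof}
Suppose first that $D$ has simple normal crossings, with $\delta$ nodes.  Then
\[
 \chi_{\mathrm{top}}(D)=\sum(2-2g_i)-\delta,\qquad
 (K_V+D)\cdot D=\sum(2g_i-2)+2\delta .
\]
Hence $\gamma(V,D)=3\chi_{\mathrm{top}}(V\setminus D)-(K_V+D)^2$, which is
nonnegative by~\eqref{eq:bmy}.

In general, blow up a singular point of $D$ of multiplicity $\mu$, and
replace $D$ by its reduced total transform.  Then $3c_2-c_1^2$ increases by
$4$, while the new rational component contributes $-4$.  The number
$K_V\cdot D$ increases by $\mu-1$, and $\#\Sing D$ increases by at most
$\mu-1$.  So $\gamma$ does not increase.  Finitely many such steps lead to
simple normal crossings.
\end{proof}

\end{document}
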